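\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}
\newtheorem*{propB}{Proposition B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\FS}{\mathrm{FS}}

\title{The sum of a difference set and an IP set need not contain a Bohr set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S\subseteq\Z$ is \emph{expanding} if $A-A+S$ contains a Bohr set whenever $A\subseteq\Z$ has positive upper Banach density. Bienvenu, Griesmer, Le, and L\^e asked whether every IP set is expanding. We show that the answer is no. Every IP set contains an IP set $S$ for which there are sets $A$, of density arbitrarily close to $1/2$, such that the complement of $A-A+S$ is dense in the Bohr topology. This follows from a necessary condition which applies to all subsets of $\Z$: an expanding set has to increase the density of every sparse set by a definite factor.

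We also come close to determining the expanding IP sets. The set of finite sums of $(n_k)_{k\in\N}$ is not expanding if $\sum_k\|n_k\theta\|<\infty$ for uncountably many $\theta$. It is expanding if, for some $p>1$, only countably many $\theta$ satisfy $\sum_k\|n_k\theta\|^p<\infty$. For two classical families of sequences we obtain exact criteria.
\end{abstract}

\noindent\textbf{Key words}: Bohr sets, difference sets, IP sets, sets of recurrence.\\
\textbf{MSC classification}: 11B13 (Primary) 37A44; 05D10; 11B30 (Secondary).

\section{Introduction}

Let $\T=\mathbb R/\Z$, let $\|x\|$ be the distance from $x$ to $\Z$, and write $e(x)=e^{2\pi ix}$. A \emph{Bohr set} is a set of the form
$$\{n\in\Z\,|\,\|n\beta_1\|<\epsilon,\dots,\|n\beta_d\|<\epsilon\},$$
where $\beta_1,\dots,\beta_d\in\T$ and $\epsilon>0$. A subset of $\Z$ is \emph{Bohr dense} if it meets every translate of every Bohr set. For $A\subseteq\Z$ we put
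$$d^*(A)=\lim_{N\to\infty}\max_{M\in\Z}\frac{|A\cap(M,M+N]|}{N},\qquad d(A)=\lim_{N\to\infty}\frac{|A\cap[-N,N]|}{2N+1},$$
the second whenever the limit exists.

Suppose that $d^*(A)>0$. By the work of Bogolyubov and F\o lner \cite{Bog,Fol}, the set $A-A+A-A$ contains a Bohr set, and $A-A$ contains a Bohr set with a set of density zero removed. K\v r\'i\v z \cite{Kriz} showed that the removal is necessary. The following strong form of his result is due to Griesmer.

\begin{thm}[\cite{Gri}]\label{thm:Gri}
For every $\delta<1/2$ there is a set $A\subseteq\Z$ with $d^*(A)>\delta$ such that $\Z\setminus(A-A)$ is Bohr dense.
\end{thm}

\begin{rem}
The constant $1/2$ cannot be increased, since $d^*(A)>1/2$ forces $A-A=\Z$.
\end{rem}

One may ask how much has to be added to $A-A$ in order to fill in F\o lner's exceptional set. This problem was studied by Bienvenu, Griesmer, Le, and L\^e \cite{BGLL}. We call $S\subseteq\Z$ \emph{expanding} if $A-A+S$ contains a Bohr set for every $A\subseteq\Z$ with $d^*(A)>0$. (The term used in \cite{BGLL} is $(\mathcal D,\mathcal B)$-expanding.) Theorem A of \cite{BGLL} gives a sufficient condition for this property.

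Every expanding set is a set of recurrence, because $0$ belongs to every Bohr set. On the other hand, it is observed in \cite{BGLL} that van der Corput sets and sets of nice recurrence need not be expanding. This led the authors to ask about a class of sets with much more structure. For an increasing sequence $(n_k)_{k\in\N}$ in $\N=\{1,2,\dots\}$, let $\FS((n_k)_{k\in\N})$ consist of the sums $\sum_{k\in F}n_k$ over non-empty finite sets $F\subseteq\N$. An \emph{IP set} is a set containing some $\FS((n_k)_{k\in\N})$.

\begin{question}[See the open questions in \cite{BGLL}]\label{q:main}
Is every IP set expanding?
\end{question}

We answer Question \ref{q:main} negatively. In fact, Theorem \ref{thm:Gri} survives the addition of a suitable IP set, with no loss in the density.

\begin{thmA}
Every IP set contains an IP set $S$ with the following property: for every $\delta<1/2$ there is a set $A\subseteq\Z$ with $d(A)>\delta$ such that
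$$\Z\setminus(A-A+S)$$
is Bohr dense. In particular, $A-A+S$ contains no translate of a Bohr set. The set $S=\FS((k!)_{k\in\N})$ has this property.
\end{thmA}

The obstruction behind Theorem A is not special to IP sets. For $S\subseteq\Z$ write
$$S^\pm=S\cup(-S)\cup\{0\}.$$

\begin{thm}\label{thm:necessary}
If $S\subseteq\Z$ is expanding, then there is a $c>0$ such that
$$d^*(C+S^\pm)\geq(1+c)\,d^*(C)$$
for every $C\subseteq\Z$ with $d^*(C)<c$.
\end{thm}

Some IP sets, such as $\N$, are expanding, so it is natural to look for the dividing line. Given an increasing sequence $(n_k)_{k\in\N}$ in $\N$ and $p\geq1$, let
$$G_p=\Big\{\theta\in\T\,\Big|\,\sum_{k=1}^\infty\|n_k\theta\|^p<\infty\Big\}.$$
These groups are familiar from the theory of lacunary trigonometric series \cite{ET} and from the study of IP-rigidity \cite{AHL}. Our next result shows that the critical exponent for the expanding property is $p=1$.

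\begin{propB}
Let $(n_k)_{k\in\N}$ be an increasing sequence in $\N$ and let $S=\FS((n_k)_{k\in\N})$.
\begin{enumerate}
\item[(i)] If $G_1$ is uncountable, then $S$ has the property in Theorem A. In particular, $S$ is not expanding.
\item[(ii)] If $G_p$ is countable for some $p>1$, then $S$ is expanding. This applies whenever the ratios $n_{k+1}/n_k$ are bounded.
\end{enumerate}
\end{propB}

For two standard families of sequences we can give a complete answer.

\begin{propC}
Let $(n_k)_{k\in\N}$ be an increasing sequence in $\N$ and let $S=\FS((n_k)_{k\in\N})$.
\begin{enumerate}
\item[(i)] If $n_{k+1}=q_kn_k$ with $q_k\in\N$, then $S$ is expanding if and only if $\sup_kq_k<\infty$.
\item[(ii)] If $n_{k+1}=q_kn_k+1$ with $q_k\in\N$, then $S$ is expanding if and only if $\sum_k1/q_k=\infty$.
\end{enumerate}
\end{propC}

\begin{rem}
A non-expanding IP set can be quite large. In Proposition C(i), take $n_1=1$ and $q_k=2$, except that $q_{k_j}=2j$ along an increasing sequence $(k_j)_{j\in\N}$. If $n_k\leq N<n_{k+1}$ and $k_j\leq k<k_{j+1}$, then $|S\cap[1,N]|\geq2^{k-1}\geq N/(2\cdot j!)$. So, given any $\omega(N)\to\infty$, a rapidly growing $(k_j)_{j\in\N}$ yields a non-expanding IP set with $|S\cap[1,N]|\geq N/\omega(N)$ for all large $N$.
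\end{rem}

Proposition B falls short of a full characterization, and we leave the remaining case open.

\begin{question}
Is $\FS((n_k)_{k\in\N})$ expanding whenever $G_1$ is countable?
\end{question}

As in \cite{Kriz} and \cite{Gri}, we build the missing Bohr dense set from finite pieces, losing a little density at each step. The pieces are Bohr--Hamming balls, and the towers attached to them in Lemma \ref{lem:height} are a version of those in \cite{Gri}. Both go back to the constructions of K\v r\'i\v z and to Ruzsa's niveau sets \cite{Ruz}. The additional difficulty here is that every step must respect all of the infinitely many shifts in $S$ at once. This is handled by Lemma \ref{lem:coordinate}.

In Section 2 we fix notation and collect some standard facts. In Section 3 we deduce Theorem A and Theorem \ref{thm:necessary} from an extension lemma, Lemma \ref{lem:main}, which is proved in Section 4. Propositions B and C are proved in Section 5.

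\section{Background on systems and stationary partial functions}

By a \emph{system} we mean an invertible probability preserving system $(X,\mathcal A,\mu,T)$. For $D\subseteq\Z$ and $B\in\mathcal A$ we write $T^DB=\bigcup_{n\in D}T^nB$. Intervals appearing as sets of shifts are intervals of integers. We will use the following standard facts.

\begin{enumerate}
\item[(F.1)] (Furstenberg's correspondence principle; see \cite[Chapter 3]{Fur}.) For $C\subseteq\Z$ there are an ergodic system and a set $B\in\mathcal A$ with $\mu(B)=d^*(C)$ such that
\begin{itemize}
\item $\mu(T^DB)\leq d^*(C+D)$ for every $D\subseteq\Z$, and
\item $\mu(B\cap T^nB)>0$ only if $n\in C-C$.
\end{itemize}
One takes the orbit closure of $1_C$ in $\{0,1\}^\Z$, the cyl$\text{inder}$ $B=\{x\,|\,x(0)=1\}$, and an ergodic measure maximizing $\mu(B)$.

\item[(F.2)] For $V\in\mathcal A$ let $\rho_V(n)=\mu(V\triangle T^nV)$. This function is even and subadditive, and
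$$\rho_V(n)=\int_\T|e(n\theta)-1|^2\,\mathrm d\sigma_V(\theta),$$
where $\sigma_V$ is the spectral measure of $1_V$.

\item[(F.3)] In an ergodic system, for all $B,D\in\mathcal A$ and every integer $v\neq0$,
$$\lim_{N\to\infty}\frac1N\sum_{m=1}^N\mu(B\cap T^{mv}D)\leq|v|\,\mu(B)\mu(D).$$
Indeed, the limit equals $\int_Bg\,\mathrm d\mu$, where $g\geq0$ is the projection of $1_D$ onto the $T^v$-invariant functions. By ergodicity, $g\leq\sum_{i=0}^{|v|-1}g\circ T^i=|v|\mu(D)$.
\end{enumerate}

Let $W$ be a countable set. A \emph{stationary partial function} with values in $W$ is a stationary process $(f(n))_{n\in\Z}$ with values in $W\cup\{*\}$. The symbol $*$ stands for ``undefined''. The \emph{domain} of $f$ is the random set $\{n\,|\,f(n)\neq*\}$, and the \emph{defect} of $f$ is $\mathbb P(f(0)=*)$.

We say that $S\subseteq\Z$ is \emph{absorbable} if for every $\epsilon>0$ there are an ergodic system and a set $B\in\mathcal A$ with
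\begin{equation}\label{eq:absorbable}
0<\mu(B)<\epsilon\qquad\text{and}\qquad\mu(T^{S^\pm}B)<(1+\epsilon)\mu(B).
\end{equation}
We will need to know that this property is unaffected by bounded perturbations.

\begin{lem}\label{lem:thicken}
If $S$ is absorbable and $M\in\N$, then $E=S^\pm+[-M,M]$ is absorbable.
\end{lem}

\begin{proof}
Note that $E^\pm=E$. Given $\epsilon>0$, fix an integer $L\geq4M/\epsilon$. Let $B_0$ satisfy \eqref{eq:absorbable} with $\epsilon_0=\epsilon/(2L+4M)$ in place of $\epsilon$, and put $B=T^{[1,L]}B_0$. Then $0<\mu(B)<L\epsilon_0<\epsilon$.

Let $a_j=\mu(T^{[1,j]}B_0)$, with $a_0=0$. The increments $a_{j+1}-a_j=\mu(B_0\setminus T^{[1,j]}B_0)$ are non-increasing, so $a_j/j$ is non-increasing. Since $T^EB=T^{[1-M,L+M]}T^{S^\pm}B_0$, we get
\begin{align*}
\mu(T^EB)&\leq a_{L+2M}+(L+2M)\,\mu(T^{S^\pm}B_0\setminus B_0)\\
&<\Big(1+\frac{2M}L\Big)\mu(B)+\frac\epsilon2\,\mu(B_0)\leq(1+\epsilon)\mu(B).\qedhere
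\end{align*}
\end{proof}

\section{Proof of Theorem A}

Theorem A and Theorem \ref{thm:necessary} both follow from the next result. The case $S=\{0\}$ contains Theorem \ref{thm:Gri}.

\begin{thmAA}
Let $S\subseteq\Z$ be absorbable and let $\delta<1/2$. There is a set $A\subseteq\Z$ with $d(A)>\delta$ such that $\Z\setminus(A-A+S^\pm)$ is Bohr dense.
\end{thmAA}

For $\ell\in\N$, call a set $Q\subseteq\Z$ \emph{$\ell$-recurrent} if for every $(\beta_1,\dots,\beta_\ell)\in\T^\ell$ there is a $q\in Q$ with $\max_i\|q\beta_i\|<1/\ell$. If $Q$ is $\ell$-recurrent, then so is $mQ=\{mq\,|\,q\in Q\}$ for every $m\in\N$.

Fix $S$ and let $R\subseteq\Z$. An \emph{$R$-coloring} is a stationary partial function $\chi$ with values in $\Z/2\Z$ such that, almost surely, all $n,n'$ in its domain satisfy
\begin{enumerate}
\item[(C.1)] if $n'-n\in S^\pm$, then $\chi(n')=\chi(n)$;
\item[(C.2)] if $n'-n\in R+S^\pm$, then $\chi(n')\neq\chi(n)$.
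\end{enumerate}
The following lemma enlarges $R$ at an arbitrarily small cost. We postpone its proof to Section 4.

\begin{lem}\label{lem:main}
Let $S$ be absorbable and let $R\subseteq\Z$ be finite. Suppose that there is an $R$-coloring with defect less than $\eta$. Then for all $c\in\Z$ and $\ell\in\N$ there are a finite $\ell$-recurrent set $Q'$ and an $\big(R\cup(c+Q')\big)$-coloring with defect less than $\eta$.
\end{lem}

\begin{proof}[Proof of Theorem A$'$]
Choose $\eta>0$ with $(1-\eta)/2>\delta$, and enumerate $\Z\times\N$ as $(c_j,\ell_j)_{j\in\N}$. The constant function $0$ is an $\emptyset$-coloring with defect $0$. Starting from it and applying Lemma \ref{lem:main} repeatedly, we obtain finite sets $R_1\subseteq R_2\subseteq\cdots$ and $R_j$-colorings $\chi_j$ with defect less than $\eta$, such that $R_j-c_j$ is $\ell_j$-recurrent.

Put $R=\bigcup_jR_j$. Then $R-c$ is $\ell$-recurrent for all $c$ and $\ell$. It therefore meets every Bohr set, so $R$ is Bohr dense.

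The laws of the $\chi_j$ are shift-invariant probability measures on the compact space $\{0,1,*\}^\Z$. Let $\chi$ be distributed according to one of their weak limit points. For fixed $n,n'$, a violation of (C.1), or of (C.2) for the set $R$, is a clopen event which has probability zero under $\chi_j$ for all large $j$. Hence $\chi$ is an $R$-coloring, and its defect is at most $\eta$.

One of the two colors has probability at least $(1-\eta)/2$. By the pointwise ergodic theorem, there is a realization of $\chi$ satisfying (C.2) in which the set $A$ of integers with this color has $d(A)>\delta$. If some $r\in R$ were equal to $a'-a+s$ with $a,a'\in A$ and $s\in S^\pm$, we would have $a'-a\in R+S^\pm$, contrary to (C.2). Thus $R$ is disjoint from $A-A+S^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Suppose that there is no such $c$. Then for each $\epsilon>0$ some $C\subseteq\Z$ satisfies $0<d^*(C)<\epsilon$ and $d^*(C+S^\pm)<(1+\epsilon)d^*(C)$. By (F.1), $S$ is absorbable. By Theorem A$'$, it is not expanding.
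\end{proof}

It remains to find absorbable IP sets.

\begin{lem}\label{lem:chain}
Let $n_{k+1}=q_kn_k$, where the $q_k\geq2$ are integers and $\sup_kq_k=\infty$. Then $S=\FS((n_k)_{k\in\N})$ is absorbable.
\end{lem}

\begin{proof}
Fix $k$, and let $T$ be addition of $1$ on $\Z/n_{k+1}\Z$. We have $n_1+\cdots+n_k<2n_k$, and $n_{k+1}$ divides $n_j$ for $j>k$. So every element of $S^\pm$ is congruent to an integer in $[-2n_k,2n_k]$. If $B$ is an interval of $\lceil\sqrt{q_k}\rceil n_k$ residues, then
$$\mu(B)=\frac{\lceil\sqrt{q_k}\rceil}{q_k}\qquad\text{and}\qquad\mu(T^{S^\pm}B)\leq\Big(1+\frac4{\sqrt{q_k}}\Big)\mu(B).$$
This gives \eqref{eq:absorbable} when $q_k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the given IP set contains $\FS((a_j)_{j\in\N})$, and put $n_1=a_1$. Assume that $n_1,\dots,n_k$ have been chosen as sums of the $a_j$ over disjoint subsets of $[1,N]$. Two of the partial sums $a_{N+1}+\cdots+a_{N+i}$ are congruent modulo $(k+1)n_k$. Let $n_{k+1}$ be their positive difference.

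Then $S=\FS((n_k)_{k\in\N})$ lies in the given IP set, and $(k+1)n_k$ divides $n_{k+1}$ for every $k$. By Lemma \ref{lem:chain}, both $S$ and $\FS((k!)_{k\in\N})$ are absorbable. Theorem A$'$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}

The new coloring is assembled from the old one and two auxiliary partial functions. In Subsection 4.1 we construct an $\ell$-recurrent set $Q$ and a \emph{height} $h$ which increases by $1$ under every shift in $Q$. In Subsection 4.2 we construct an integer $m$ and a \emph{coordinate} $t$ which counts shifts by $m$ and ignores shifts in $S^\pm+[-M,M]$. The composition $h\circ t$ then detects the shifts in $c+mQ+S^\pm$, while it is unchanged by the shifts that the old coloring already handles. We combine these ingredients in Subsection 4.3.

\subsection{A height function}

The next lemma is a form of the Rokhlin tower construction for Bohr--Hamming balls in \cite{Gri}. We include a proof.

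\begin{lem}\label{lem:height}
Let $\ell\in\N$ and $\epsilon\in(0,1)$. There are a finite $\ell$-recurrent set $Q$ and a $\Z$-valued stationary partial function $h$ with defect less than $\epsilon$ such that
$$h(j+q)=h(j)+1$$
whenever $q\in Q$ and both $j$ and $j+q$ lie in the domain of $h$.
\end{lem}

\begin{proof}
Fix an integer $k>2/\epsilon$. Let $\Gamma\subseteq\mathbb C$ be the union of the closed rays from $0$ through the $k$-th roots of unity. Its complement is the union of the open sectors
$$\Sigma_a=\{z\neq0\,|\,2\pi a/k<\arg z<2\pi(a+1)/k\},\qquad0\leq a<k.$$

Let $y$ be uniformly distributed on $\T^d$ and put $Z(y)=\sum_{i=1}^de(y_i)$. As $d\to\infty$, the variable $Z(y)/\sqrt d$ converges in law to a standard complex Gaussian. Since $\Gamma$ is a closed cone of measure zero, we may fix $d>\ell$ with
$$\mathbb P\big(\mathrm{dist}(Z(y),\Gamma)\leq2\ell+1\big)<\epsilon/2.$$
Choose $\alpha\in\mathbb R^d$ such that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$. For $0\leq a\leq k-2$, set $h(j)=a$ if
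$$Z(y+j\alpha)\in\Sigma_a\qquad\text{and}\qquad\mathrm{dist}(Z(y+j\alpha),\Gamma)>2\ell+1.$$
In all other cases set $h(j)=*$. The process $h$ is stationary. Because the law of $Z(y)$ is rotation invariant, the defect of $h$ is less than $\epsilon/2+1/k<\epsilon$.

Let $Q_\infty$ be the set of $q\in\Z$ such that $|e(q\alpha_i)-e(1/k)|<1/d$ for at least $d-\ell$ indices $i$. For $q\in Q_\infty$ and every $y'\in\T^d$,
$$|Z(y'+q\alpha)-e(1/k)Z(y')|\leq2\ell+1.$$
So $h(j)=a$ implies $Z(y+(j+q)\alpha)\in\Sigma_{a+1}$, and therefore $h(j+q)\in\{a+1,*\}$.

Next we show that $Q_\infty$ is $\ell$-recurrent. Let $\beta_1,\dots,\beta_\ell\in\mathbb R$. There is a set $I$ of at least $d-\ell$ indices such that $(\alpha_i)_{i\in I}$ is linearly independent over $\Q$ modulo the $\Q$-span of $1,\beta_1,\dots,\beta_\ell$. Thus, in any relation
$$\sum_{i\in I}\lambda_i\alpha_i+\sum_{j=1}^\ell\kappa_j\beta_j\in\Z$$
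with integer coefficients, all the $\lambda_i$ vanish. By Kronecker's theorem, there are integers $q$ for which every $q\alpha_i$, $i\in I$, is arbitrarily close to $1/k$ and every $q\beta_j$ is arbitrarily close to $0$ in $\T$. Hence some $q\in Q_\infty$ satisfies $\max_j\|q\beta_j\|<1/\ell$.

For fixed $q$ this condition is open in $(\beta_1,\dots,\beta_\ell)$. By compactness of $\T^\ell$, a finite subset $Q$ of $Q_\infty$ is already $\ell$-recurrent.
\end{proof}

\subsection{A coordinate which ignores $S$}

\begin{lem}\label{lem:coordinate}
Let $S$ be absorbable, let $M,U\in\N$, and let $\epsilon>0$. Put $E=S^\pm+[-M,M]$. There are an $m\in\N$ and a $\Z$-valued stationary partial function $t$ with defect less than $\epsilon$ with the following property. If $n,n'$ lie in the domain of $t$ and $n'-n\in mu+E$ for an integer $u$ with $|u|\leq U$, then
\begin{equation}\label{eq:coordinate}
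t(n')=t(n)+u.
\end{equation}
\end{lem}

\begin{proof}
Choose $\gamma\in(0,1)$ with $(1-\gamma)/(1+\gamma)^2>1-\epsilon$. Fix an integer $J\geq2U/\gamma$ and put $N=J+U$. By Lemma \ref{lem:thicken}, there are an ergodic system and a set $B$ such that, with $D=T^EB\supseteq B$,
$$0<\mu(B)<\frac\gamma{6N^2}\qquad\text{and}\qquad\mu(D)<(1+\gamma)\mu(B).$$

\medskip
\noindent\textit{Step 1: a thin tower.} By (F.3), the Ces\`aro limit in $m$ of
$$\sum_{0<|v|\leq N}\mu(B\cap T^{mv}D)$$
is at most $2N^2\mu(B)\mu(D)<\gamma\mu(B)$. Fix $m\in\N$ for which this sum is less than $\gamma\mu(B)$, and let
$$C=B\setminus\bigcup_{0<|v|\leq N}T^{mv}D.$$
Then $\mu(C)>(1-\gamma)\mu(B)$. Since $C\subseteq D$, the sets $T^{mj}C$, $0\leq j<J$, are pairwise disjoint. Put
$$K=\bigcup_{0\leq j<J}T^{mj}C,\qquad K^+=\bigcup_{-U\leq j<J+U}T^{mj}D.$$
We have $K\subseteq K^+$ and
\begin{equation}\label{eq:ratio}
\frac{\mu(K)}{\mu(K^+)}\geq\frac{J(1-\gamma)}{(J+2U)(1+\gamma)}>1-\epsilon.
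\end{equation}

Suppose that $x\in T^{mj}C$ with $0\leq j<J$, and that $g\in mu+E$ with $|u|\leq U$. Then
\begin{equation}\label{eq:stay}
T^gx\in T^{m(j+u)}D\subseteq K^+.
\end{equation}
If, in addition, $T^gx\in T^{mj'}C$ with $0\leq j'<J$, then $C$ meets $T^{m(j+u-j')}D$. Since $|j+u-j'|\leq N$, the definition of $C$ forces
\begin{equation}\label{eq:level}
j'=j+u.
\end{equation}

\medskip
\noindent\textit{Step 2: filling the space.} The tower $K$ has small measure. To make up for this we use independent copies of it and the familiar first-hit rule for random partitions (compare \cite{CKR}).

Let $x_1,x_2,\dots$ be independent points with law $\mu$. For $n\in\Z$, let $i(n)$ be the least $i$ with $T^nx_i\in K^+$. Almost surely this is finite for all $n$. Define
$$t(n)=\begin{cases}j&\text{if }T^nx_{i(n)}\in T^{mj}C\text{ with }0\leq j<J,\\ *&\text{if }T^nx_{i(n)}\notin K.\end{cases}$$
This process is stationary. The law of $x_{i(0)}$ is $\mu$ conditioned on $K^+$, so by \eqref{eq:ratio} the defect of $t$ is less than $\epsilon$.

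Now let $n,n'$ lie in the domain of $t$, with $n'-n\in mu+E$ and $|u|\leq U$. By \eqref{eq:stay}, $T^{n'}x_{i(n)}\in K^+$, and so $i(n')\leq i(n)$. Because $E=-E$, the roles of $n$ and $n'$ can be exchanged. Hence $i(n')=i(n)$, and \eqref{eq:coordinate} follows from \eqref{eq:level}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

\begin{proof}
Let $\chi$ be an $R$-coloring with defect $\eta_0<\eta$, and choose $\epsilon\in(0,1)$ with $\eta_0+2\epsilon<\eta$. Let $Q$ and $h$ be given by Lemma \ref{lem:height}. Choose $M,U\in\N$ with
$$R\cup\{c\}\subseteq[-M,M]\qquad\text{and}\qquad Q\subseteq[-U,U],$$
and let $E$, $m$, and $t$ be given by Lemma \ref{lem:coordinate}. The set $Q'=mQ$ is finite and $\ell$-recurrent.

\medskip
\noindent\textit{Defining the new coloring.} Take $\chi$, $h$, and $t$ to be independent, and put
$$\phi(n)=n-m\,t(n)-c\,h(t(n)),\qquad\chi'(n)=\chi(\phi(n))+h(t(n))\pmod 2.$$
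We set $\chi'(n)=*$ if any of $t(n)$, $h(t(n))$, $\chi(\phi(n))$ is undefined.

Shifting $t$ and $\chi$ while keeping $h$ fixed preserves the joint law and shifts $\chi'$. So $\chi'$ is stationary. The process $h$ is stationary and independent of $t$, and $\chi$ is stationary and independent of $(t,h)$. Consequently the defect of $\chi'$ is at most $\epsilon+\epsilon+\eta_0<\eta$.

\medskip
\noindent\textit{The old constraints.} Let $n,n'$ lie in the domain of $\chi'$, and suppose that $n'-n$ belongs to $S^\pm$ or to $R+S^\pm$. Both sets are contained in $E$, so \eqref{eq:coordinate} with $u=0$ gives $t(n')=t(n)$. Therefore
$$\phi(n')-\phi(n)=n'-n\qquad\text{and}\qquad\chi'(n')-\chi'(n)=\chi(\phi(n'))-\chi(\phi(n)).$$
Thus $\chi'$ inherits (C.1), and (C.2) for $R$, from $\chi$.

\medskip
\noindent\textit{The new constraints.} Let $n,n'$ lie in the domain of $\chi'$, and suppose that $n'-n=c+mq+s$ with $q\in Q$ and $s\in S^\pm$. Since $c+s\in E$, \eqref{eq:coordinate} gives $t(n')=t(n)+q$. Lemma \ref{lem:height} then gives $h(t(n'))=h(t(n))+1$. It follows that
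$$\phi(n')-\phi(n)=(c+mq+s)-mq-c=s.$$
By (C.1), $\chi(\phi(n'))=\chi(\phi(n))$, and so $\chi'(n')=\chi'(n)+1$.

We conclude that $\chi'$ is an $\big(R\cup(c+Q')\big)$-coloring.
\end{proof}

\section{Proofs of Propositions B and C}

Throughout this section, $(n_k)_{k\in\N}$ is an increasing sequence in $\N$ and $S=\FS((n_k)_{k\in\N})$. The positive results rest on the following lemma. Its proof uses the random ordering behind the Margulis--Russo formula.

\begin{lem}\label{lem:russo}
For every system and every $B\in\mathcal A$ there is a set $V\in\mathcal A$ such that $B\subseteq V\subseteq T^SB$ up to null sets and
\begin{equation}\label{eq:summable}
\sum_{k=1}^\infty\rho_V(n_k)<\infty.
\end{equation}
\end{lem}

\begin{proof}
We first check that $B'=B\setminus T^SB$ is null. The sets $T^{n_1+\cdots+n_k}B'$, $k\in\N$, are pairwise disjoint and have the same measure, so $\mu(B')=0$.

For $I\subseteq\N$, let $V_I$ be the union of the sets $T^{\sum_{k\in F}n_k}B$ over all finite $F\subseteq I$, including $F=\emptyset$. Then $B\subseteq V_I\subseteq T^SB$ up to null sets.

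Fix $k$ and write $W=V_{I\setminus\{k\}}$, so that $V_{I\cup\{k\}}=W\cup T^{n_k}W$. If $k\notin I$, then $T^{n_k}V_I\setminus V_I=T^{n_k}W\setminus W$. If $k\in I$, then $T^{n_k}V_I\setminus V_I\subseteq T^{2n_k}W\setminus T^{n_k}W$. In both cases,
\begin{equation}\label{eq:influence}
\rho_{V_I}(n_k)\leq2\mu\big(V_{I\cup\{k\}}\setminus V_{I\setminus\{k\}}\big).
\end{equation}

Let $\xi_0,\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $[0,1]$. For $k\geq0$ put $I_k=\{j\in\N\,|\,\xi_j<\xi_k\}$. For each $k\geq1$, the random sets $I_0\setminus\{k\}$ and $I_k$ have the same law. So \eqref{eq:influence} gives
$$\mathbb E\sum_{k=1}^\infty\rho_{V_{I_0}}(n_k)\leq2\,\mathbb E\sum_{k=1}^\infty\mu\big(V_{I_k\cup\{k\}}\setminus V_{I_k}\big).$$
If $\xi_k<\xi_j$, then $I_k\cup\{k\}\subseteq I_j$. Hence the sets on the right are almost surely pairwise disjoint, and the right-hand side is at most $2$. We may take $V=V_{I_0}$ for almost any outcome.
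\end{proof}

\begin{lem}\label{lem:criterion}
Suppose that $\sigma_V$ is purely atomic for every system and every set $V$ satisfying \eqref{eq:summable}. Then $S$ is expanding.
\end{lem}

\begin{proof}
Let $d^*(A)>0$. Take the system and the set $B$ which (F.1) associates with $A$, and let $V$ be given by Lemma \ref{lem:russo}. Since $\sigma_V$ is a finite atomic measure, (F.2) shows that $\rho_V(n)<\mu(B)$ for all $n$ in some Bohr set. For such $n$,
$$\mu(T^nB\cap V)\geq\mu(B)-\mu(T^nV\setminus V)>0.$$
So $\mu(T^nB\cap T^sB)>0$ for some $s\in S$. This gives $n-s\in A-A$, that is, $n\in A-A+S$.
\end{proof}

We also need two classical facts, which go back to Eggleston \cite{Egg} and to Erd\H os and Taylor \cite{ET}. Their proofs are short.

\begin{lem}\label{lem:classical}
\leavevmode
\begin{enumerate}
\item[(a)] If $n_{k+1}/n_k$ is bounded, then only countably many $\theta\in\T$ satisfy $\|n_k\theta\|\to0$.
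\item[(b)] If $\sum_kn_k/n_{k+1}<\infty$, then $G_1$ is uncountable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\theta\in[0,1)$ satisfy $\|n_k\theta\|\to0$, and let $a_k$ be an integer nearest to $n_k\theta$. There is a $K$ such that
$$\Big|a_{k+1}-\frac{n_{k+1}}{n_k}a_k\Big|\leq\|n_{k+1}\theta\|+\frac{n_{k+1}}{n_k}\|n_k\theta\|<\frac12$$
for all $k\geq K$. So the pair $(K,a_K)$ determines all later $a_k$, and hence $\theta=\lim a_k/n_k$.

(b) Choose $K$ with $n_{k+1}\geq4n_k$ for $k\geq K$. Put $a_K=0$. For $k\geq K$, let $a_{k+1}$ be either of the two smallest integers greater than $a_kn_{k+1}/n_k$. The fractions $a_k/n_k$ increase to a limit $\theta\in(0,1)$, and
$$0<n_k\theta-a_k\leq n_k\sum_{j>k}\frac2{n_j}\leq\frac{3n_k}{n_{k+1}}<1.$$
Thus $\theta\in G_1$. Since $a_k=\lfloor n_k\theta\rfloor$, distinct sequences of choices give distinct $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition B]
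(i) Let $\epsilon\in(0,1)$. The map $\theta\mapsto(e(n_k\theta)-1)_{k\in\N}$ sends the uncountable set $G_1$ into the separable space $\ell^1$. So some ball of diameter $\epsilon^2/10$ contains the images of uncountably many points. Two of these points have an irrational difference $\theta$. For every $s\in S^\pm$,
$$\|s\theta\|\leq\sum_k\|n_k\theta\|\leq\sum_k|e(n_k\theta)-1|\leq\epsilon^2/10.$$
Rotation by $\theta$ is ergodic, and an arc $B$ of length $\epsilon/2$ satisfies \eqref{eq:absorbable}. Hence $S$ is absorbable, and Theorem A$'$ applies.

(ii) Let $V$ satisfy \eqref{eq:summable}. For $n\in\N$ and $j\geq0$, let
$$\Theta_{n,j}=\{\theta\in\T\,|\,2^{-j-2}<\|n\theta\|\leq2^{-j-1}\}.$$
On this set $|e(2^jn\theta)-1|^2\geq2$. So (F.2) yields
$$\sigma_V(\Theta_{n,j})\leq\rho_V(2^jn)\leq2^j\rho_V(n).$$
Since $p>1$, the constant $C_p=\sum_{j\geq0}2^{j(1-p)}$ is finite, and
$$\int_\T\|n\theta\|^p\,\mathrm d\sigma_V(\theta)\leq\sum_{j\geq0}2^{-jp}\sigma_V(\Theta_{n,j})\leq C_p\,\rho_V(n).$$
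Summing over $n=n_k$ and using \eqref{eq:summable}, we see that $\sigma_V$ is carried by the countable set $G_p$. By Lemma \ref{lem:criterion}, $S$ is expanding. The assertion about bounded ratios follows from Lemma \ref{lem:classical}(a).
\end{proof}

\begin{proof}[Proof of Proposition C]
(i) If the $q_k$ are bounded, then $S$ is expanding by Proposition B(ii). If they are unbounded, then $S$ is not expanding by Lemma \ref{lem:chain} and Theorem A$'$.

(ii) If $\sum_k1/q_k<\infty$, then $S$ is not expanding by Lemma \ref{lem:classical}(b) and Proposition B(i).

Suppose that $\sum_k1/q_k=\infty$, and let $V$ satisfy \eqref{eq:summable}. From $1=n_{k+1}-q_kn_k$ and subadditivity we get $\rho_V(1)\leq\rho_V(n_{k+1})+q_k\rho_V(n_k)$. Consequently
$$\sum_k\frac{\rho_V(1)}{q_k}\leq\sum_k\big(\rho_V(n_{k+1})+\rho_V(n_k)\big)<\infty,$$
which forces $\rho_V(1)=0$. So $\sigma_V$ is concentrated at $0$, and $S$ is expanding by Lemma \ref{lem:criterion}.
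\end{proof}

\end{document}
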